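\documentclass[a4paper]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}

\title{The $t^{1/3}$ slowdown of branching Brownian motion\\ with type- and space-dependent parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

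\begin{document}
\maketitle

\begin{abstract}
We study a branching diffusion in $\R^d$ whose diffusion matrix, drift and branching rate vary, on a large scale $T$, with time and with the position or type of the particles. The leading order $vT$ of its maximal displacement is the value of a classical optimization problem over paths. We determine the next order: the maximal displacement is $vT-wT^{1/3}+o(T^{1/3})$, where $w$ is the minimum of an explicit functional over the optimal paths. The optimization problem need not be convex, and its solutions may be multiple or degenerate. This gives the second term of the geometric optics approximation for the F-KPP equation in any dimension. As an application, we construct a time-homogeneous reducible multitype branching Brownian motion with constant speed and a negative correction of order $t^{1/3}$, which answers a question of Belloum and Mallein.
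\end{abstract}

\section{Introduction}

In the standard \emph{branching Brownian motion} (BBM), particles follow independent Brownian motions on the line and split in two at rate $1$. The distribution function of the rightmost position solves the F-KPP equation \cite{McK}, and Bramson \cite{Bra} located this position at $\sqrt2t-\frac{3}{2\sqrt2}\log t+O(1)$.

The picture changes when the parameters vary along lineages. Biggins \cite{Big} showed that a reducible multitype process can move faster than each of its types. For two types, the second order was computed by Belloum and Mallein \cite{BM}, Belloum \cite{Bel}, and Ma and Ren \cite{MR}. It is logarithmic or absent in every case. A much larger correction appears if the variance of all particles decreases slowly with time, over a horizon $T$. Fang and Zeitouni \cite{FZ} found that the maximum then lags by order $T^{1/3}$. The coefficient was computed by Maillard and Zeitouni \cite{MZ} and by Mallein \cite{Mal}; see also Nolen, Roquejoffre and Ryzhik \cite{NRR}. Belloum and Mallein \cite[Section 2.2]{BM} asked whether a multitype BBM, with infinitely many types if need be, can behave in this way.

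Their question is an instance of a general one. Suppose that the parameters depend slowly on the state of each particle, so that a lineage can choose the environment it meets. The first order of the maximal displacement is then given by the theory of Freidlin \cite{Fre} and of Evans and Souganidis \cite{ES}; see \cite{BBHHR,CMMT} for particle systems. To our knowledge, the second order has been found only for coefficients that depend on time alone. We compute it here for all smooth media.

A \emph{medium} is a triple $\m=(a,b,\beta)$ of functions on $[0,1]\times\R^d$, with values in the symmetric matrices, in $\R^d$ and in $\R$. We always assume that they are $C^2$ and bounded together with their first two derivatives, and that $a\geq c_0\mathrm{Id}$ and $\beta\geq c_0$ for some $c_0>0$. Given $T>0$, we start with one particle at the origin. Particles move independently with generator $\frac12\tr(aD^2)+b\cdot\nabla$ and split in two at rate $\beta$, all coefficients being evaluated at $(t/T,x/T)$. Any of the $d$ coordinates may be read as a type.

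Let $\mathcal N_T$ be the set of particles alive at time $T$. For $u\in\mathcal N_T$, let $X_u(t)$ be the position of its ancestor at time $t$, and set $\gamma^u_s=X_u(Ts)/T$. Fix $F\in C^2(\R^d)$ with bounded first and second derivatives. We study
\[
 M_T=\max_{u\in\mathcal N_T}TF(\gamma^u_1),
\]
which for a linear $F$ is the maximal displacement in a given direction.

Write $|p|_a^2=p\cdot a(s,x)p$ and
\[
 H(s,x,p)=\tfrac12|p|_a^2+b\cdot p+\beta,\qquad \Gamma(s,x,p)=\tfrac12|p|_a^2-\beta .
\]
Let $\HH$ be the space of $H^1$ paths $\gamma:[0,1]\to\R^d$ with $\gamma_0=0$. The \emph{momentum} $p$ of $\gamma\in\HH$ is defined by $\dot\gamma=ap+b$, and we set $K_s(\gamma)=-\int_0^s\Gamma(r,\gamma_r,p_r)\dd r$. The speed of the process is
\begin{equation}\label{eq:v}
 v=\max\{F(\gamma_1):\gamma\in\HH,\ K_s(\gamma)\geq0\text{ for all }s\in[0,1]\},
\end{equation}
and the maximizers are called \emph{optimal paths}. To describe the correction, introduce
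\[
 \kappa^0(s,x,p)=-\frac1{2\beta}\big(\partial_s\Gamma+\partial_pH\cdot\partial_x\Gamma-\partial_xH\cdot\partial_p\Gamma\big).
\]
For an optimal path $\gamma$, define the \emph{contact set} $\C=\{s:K_s(\gamma)=\min_rK_r(\gamma)\}$ and
\begin{equation}\label{eq:Psi}
 \kappa_s=\kappa^0(s,\gamma_s,p_s)\one_\C(s),\qquad
 \lambda_s=\frac{|\nabla F(\gamma_1)|}{|p_1|}\,e^{\int_s^1\kappa_r\dd r},\qquad
 \Psi(\gamma)=\alpha_1\int_0^1\lambda_s\,\beta(s,\gamma_s)^{1/3}\kappa_s^{2/3}\dd s .
\end{equation}
Here $-\alpha_1\approx-2.338$ is the largest zero of the Airy function $\Ai$. We will see that $p$ is continuous, that $p_1\neq0$, and that $\kappa\geq0$ almost everywhere.

\begin{theorem}[Maximal displacement]\label{thm:main}
Assume that $\nabla F(\gamma_1)\neq0$ for every optimal path $\gamma$. Then $\Psi$ attains its minimum $w$ on the set of optimal paths, and
\[
 \lim_{T\to\infty}\frac{M_T-vT}{T^{1/3}}=-w\quad\text{in probability.}
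\]
\end{theorem}

For a nonzero linear $F$ the assumption is automatic, so the theorem applies to every medium. The same functional governs the upper large deviations. Set
\[
 J(\gamma)=F(\gamma_1)+\min_{s\in[0,1]}K_s(\gamma),\qquad V=\max_{\gamma\in\HH}J(\gamma),
\]
and define $\Psi$ on the maximizers of $J$ by \eqref{eq:Psi}.

\begin{theorem}[Exponential moments]\label{thm:laplace}
Assume that $\nabla F(\gamma_1)\neq0$ for every maximizer $\gamma$ of $J$. Then $\Psi$ attains its minimum $W$ on the set of these maximizers, and
\[
 \log\E\big(e^{M_T}\big)=VT-WT^{1/3}+o(T^{1/3}).
\]
\end{theorem}

In these statements the model depends on the horizon $T$, as it does in \cite{FZ,MZ,Mal}. Our last result concerns a single time-homogeneous process. Fix a smooth $\sigma:\R\to[1,\infty)$ that equals $1$ outside $[1,2]$ and is not constant. Fix also $L>2\max\sigma$ and $\mu>0$. Particles move on the line and have types in $\{0\}\cup(\N\times\R)$, where $\N=\{1,2,\dots\}$.
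\begin{itemize}
\item A particle of type $0$ diffuses with variance $\mu$ and splits at rate $\mu$. For each $n\in\N$, it also gives birth at rate $\frac1{n(n+1)}$ to a particle of type $(n,0)$.
\item A particle of type $(n,y)$ diffuses with variance $\sigma(y/n)^2$ and splits at rate $1$ into two copies of itself. The label $n$ is fixed, and $y$ evolves as an independent Brownian motion with drift $L$.
\end{itemize}
We start with one particle of type $0$ at the origin and denote by $R_t$ the rightmost position at time $t$.

\begin{theorem}[A multitype BBM with a $t^{1/3}$ correction]\label{thm:multi}
There exist $v_*>\sqrt2$ and $w_*>0$, depending only on $\sigma$ and $L$, such that for all small enough $\mu$,
\[
 \lim_{t\to\infty}\frac{R_t-v_*t}{t^{1/3}}=-w_*\quad\text{in probability.}
\]
\end{theorem}

\begin{remark}
By Lemma \ref{lem:EL} below, $w=0$ if and only if some optimal path solves Hamilton's equations for $H$. The slowdown is therefore present exactly when the constraint in \eqref{eq:v} bends every optimal path.
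\end{remark}

Section \ref{sec:discuss} explains formula \eqref{eq:Psi}, evaluates it in examples and gives its meaning for the F-KPP equation. Section \ref{sec:paths} studies the optimal paths, and Section \ref{sec:mto} collects the probabilistic tools. The upper and lower bounds in Theorems \ref{thm:main} and \ref{thm:laplace} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Theorem \ref{thm:multi} is proved in Section \ref{sec:multi}.

\section{Discussion of the results}\label{sec:discuss}

\subsection{The optimization problem and a heuristic}

About $e^{TK_s(\gamma)}$ particles follow $T\gamma$ up to time $Ts$, on average. The constraint in \eqref{eq:v} says that this population never dies out. The function $\lambda$ is the Lagrange multiplier of the constraint: multiplying the population at time $Ts$ by $e$ improves $M_T$ by $\lambda_s$. It decreases at rate $\kappa_s$, and it does so only on the contact set.

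At a contact time, measure the lead of a particle over $T\gamma$ in the direction $p_s$. After the natural change of measure, this lead is a Brownian motion with variance $|p_s|_a^2=2\beta$. It cannot pass a barrier beyond which there are no particles, and it is drawn to that barrier by a linear potential of slope $\kappa_s/T$. The ground state energy of this one-dimensional problem is $\alpha_1\beta^{1/3}(\kappa_s/T)^{2/3}$. Weighting it by $\lambda_s$ and integrating over time gives $T^{1/3}\Psi(\gamma)$.

This mechanism comes from \cite{FZ,MZ,Mal,NRR}, where the optimization problem is convex and one reference path controls all particles. In a general medium there is no such path. Moreover, a displacement of order $T^{2/3}$ can already change the value by $T^{1/3}$, and in degenerate cases much larger displacements are nearly free.

We deal with this by prescribing the position of the lineage at $N$ fixed times, in the spirit of the broken geodesics of Morse theory. This costs only a polynomial factor. Each of the resulting problems has its own optimal path and multiplier, around which we build an exact supersolution. Two structural facts then allow us to pass to the limit. The contact set has no gaps where $\kappa^0>0$, and prescribing positions can only increase the limiting multiplier.

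\subsection{Relation to inhomogeneous branching processes}

The following computations use Lemma \ref{lem:EL}. In each example, $F$ is the first coordinate.

\paragraph{Variance depending on time.}
Let $d=1$, $b=0$, $\beta=1$ and $a=\varsigma(s)^2$ with $\varsigma'<0$. Then $\kappa^0\geq0$, so $K$ is convex, and hence $K\equiv0$. We get $\lambda=\varsigma/\sqrt2$ and
\[
 w=\frac{\alpha_1}{\sqrt2}\int_0^1\varsigma^{1/3}|\varsigma'|^{2/3}\dd s .
\]
This is the constant of \cite{MZ,Mal}. In this special case the error term of \cite{MZ} is much sharper than ours.

\paragraph{Time-homogeneous media without drift.}
Here $\kappa^0=\frac{\mathrm d}{\mathrm ds}\log\beta(\gamma_s)$ along the path, and $\mathcal E=\lambda H$ is constant. Since $H=2\beta$ on $\C\cap(0,1)$,
\[
 \Psi(\gamma)=\frac{\alpha_1\mathcal E}{2}\int_\C\Big|\frac{\mathrm d}{\mathrm ds}\frac1{\beta(\gamma_s)}\Big|^{2/3}\dd s .
\]
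Thus a constant branching rate produces no $T^{1/3}$ term, whatever the diffusion matrix. On the line, with $a=1$ and $\beta$ nondecreasing, we have $p>0$ and again $K\equiv0$. Then
\[
 \int_0^v\frac{\mathrm dx}{\sqrt{2\beta(x)}}=1,\qquad
 w=2^{-2/3}\alpha_1\sqrt{\beta(v)}\int_0^v\frac{\beta'(x)^{2/3}}{\beta(x)^{3/2}}\dd x .
\]
Similarly, $w>0$ if the type $y$ is an independent Brownian motion and the branching rate is $\beta(y/T)$ with $\beta'>0$.

\medskip
Two other models with a space-dependent branching rate are related to ours. Roberts and Schweinsberg \cite{RS} met the Airy function in a nearly critical BBM with an affine net growth rate. Berestycki, Geldbach and Pain \cite{BGP} obtained a polynomial correction for a planar BBM whose branching rate depends on the angle. There the correction comes from confinement near the best direction.

\subsection{The associated F-KPP equation}

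Suppose that the medium does not depend on time, and let $f_{T,h}$ solve
\[
 \partial_tf=\frac1{2T}\tr(aD^2f)+b\cdot\nabla f+T\beta f(1-f),\qquad f(0,\cdot)=\one_{\{F\geq h\}} .
\]
This is the scaling of \cite{Fre,ES}. By McKean's formula, $f_{T,h}(1,0)=\P(M_T\geq hT)$. Theorem \ref{thm:main} therefore has the following restatement.

\begin{corollary}
Under the assumption of Theorem \ref{thm:main}, let $h=v-w'T^{-2/3}$. As $T\to\infty$, $f_{T,h}(1,0)$ tends to $1$ if $w'>w$ and to $0$ if $w'<w$.
\end{corollary}

For instance, let $F$ be, near the boundary of a smooth set $G$, the signed distance to that boundary, positive in $G$. If $v=0$, the limiting front issued from $G$ passes through the origin at time $1$. The true front does so only after $G$ is enlarged by $(w+o(1))T^{-2/3}$.

\subsection{Further questions}

We do not estimate the remainder. For a unique nondegenerate optimal path we expect it to be logarithmic, and we expect the extremal process to converge. It would also be natural to allow finitely many reducible classes, each with its own medium, or media that are homogeneous of degree $0$ and hence singular at the origin.

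\section{Preliminary results on optimal paths}\label{sec:paths}

We write $\m_n\to\m$ if these media satisfy common bounds and converge locally uniformly. Their first derivatives then converge locally uniformly too. Objects attached to $\m_n$ carry an index $n$. Throughout, $c$ and $C$ denote positive constants.

Since $\min_sK_s\leq K_1$ and $F$ is Lipschitz, we have $J(\gamma)\leq C-c\int|\dot\gamma|^2$. Let $\m_n\to\m$. If $\gamma^n\to\gamma$ weakly in $\HH$, then $\limsup K^n_s(\gamma^n)\leq K_s(\gamma)$ for each $s$, by convexity in the velocity. Hence $\limsup J^n(\gamma^n)\leq J(\gamma)$. If the convergence is strong, then $J^n(\gamma^n)\to J(\gamma)$. It follows that the maxima we consider are attained, that the sets of maximizers are compact for the uniform norm, and that $V_n\to V$.

Fix an integer $N\geq1$. We call $\{j/N:0\leq j\leq N\}$ the \emph{grid}, and the intervals $(j/N,(j+1)/N)$ the \emph{cells}. A \emph{pinned maximizer} is a path that maximizes $J$ among the paths taking prescribed values $\mathbf x=(x_1,\dots,x_{N-1})$ at the times $1/N,\dots,(N-1)/N$. For $N=1$ it is simply a maximizer of $J$. The set $\C$ and the function $\kappa$ are defined as in \eqref{eq:Psi}.

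\begin{lemma}\label{lem:EL}
Let $\gamma$ be a pinned maximizer with $\nabla F(\gamma_1)\neq0$. There is a probability measure $\nu$ on $\C$, with no atom off the grid, such that $\lambda_s:=\nu([s,1])$ has the following properties.
\begin{enumerate}
\item On each cell, $p$ and $\lambda$ are Lipschitz, and almost everywhere
\[
 \dot p=-\partial_xH+\kappa p,\qquad\dot\lambda=-\kappa\lambda,\qquad\kappa\geq0 .
\]
Moreover $|p|$, $|\dot p|$ and $\kappa$ are bounded in terms of $N$, $\int|\dot\gamma|^2$ and the bounds on the medium.
\item We have $\Gamma=0$ at every point of $\C$ off the grid. Also $1\in\C$, $\Gamma\geq0$ at $s=1$, and $\lambda_1p_1=\nabla F(\gamma_1)$.
\item The function $s\mapsto K_s$ is convex on every subinterval of a cell along which $\kappa^0\geq0$. In particular, $\C$ meets such a subinterval in an interval.
\end{enumerate}
\end{lemma}

For $N=1$ and $s>0$, this $\lambda_s$ is the one in \eqref{eq:Psi}.

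\begin{proof}
Let $\HH_0$ be the space of $\varphi\in\HH$ that vanish at the pinned times. Uniformly in $s$, we have $F(\gamma_1+h\varphi_1)+K_s(\gamma+h\varphi)=F(\gamma_1)+K_s(\gamma)+h\Theta_s(\varphi)+O(h^2)$, where
\[
 \Theta_s(\varphi)=\nabla F(\gamma_1)\cdot\varphi_1-\int_0^s(p\cdot\dot\varphi-\partial_xH\cdot\varphi)\dd r .
\]
The map $s\mapsto\Theta_s$ is continuous with values in the dual of $\HH_0$. The closed convex hull of $\{\Theta_s:s\in\C\}$ contains $0$. Otherwise, by separation, some $\varphi$ would satisfy $\min_{s\in\C}\Theta_s(\varphi)>0$ and would increase $J$. So $\int\Theta_s\,\nu(\mathrm ds)=0$ for a probability measure $\nu$ on $\C$. This means that on each cell $P=\lambda p$ has an absolutely continuous version, with
\[
 \dot P=-\lambda\,\partial_xH,\qquad P_1=\nabla F(\gamma_1).
\]
As $P_1\neq0$, we have $\lambda_s>0$ for $s<1$. Hence $p=P/\lambda$ has one-sided limits inside the cells.

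Let $s\in\C$ be off the grid. Since $\dot K=-\Gamma$ and $K$ is minimal at $s$, we have $\Gamma(s-)\geq0\geq\Gamma(s+)$. On the other hand, $\lambda$ is nonincreasing, so $|p_{s+}|_a\geq|p_{s-}|_a$. Therefore $\Gamma(s\pm)=0$. In particular $P_s\neq0$, and $\lambda$ is continuous at $s$.

Consider a component of the complement of $\C$ in a cell. On it, $\lambda$ is constant and $\dot p=-\partial_xH$, so $p$ varies by at most $C\int(1+|p|^2)$. Either the component has an endpoint inside the cell, where $|p|_a^2=2\beta$, or it is the whole cell and contains a point where $|p|^2\leq N\int|p|^2$. Thus $p$ is bounded. Letting $s\uparrow1$ in $P=\lambda p$ gives $\lambda_1>0$. So $1\in\C$, which forces $\Gamma\geq0$ at $s=1$.

Within a cell, $\lambda$ is continuous, locally constant off $\C$, and equal on $\C$ to the Lipschitz function $|P|_a/\sqrt{2\beta}$. Hence $\lambda$ and $p$ are Lipschitz. With $\tilde\kappa=-\dot\lambda/\lambda\geq0$, we obtain $\dot p=-\partial_xH+\tilde\kappa p$ and
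\[
 \frac{\mathrm d}{\mathrm ds}\Gamma(s,\gamma_s,p_s)=-2\beta\kappa^0+\tilde\kappa|p|_a^2 .
\]
The left side vanishes almost everywhere on $\C$, so $\tilde\kappa=\kappa^0$ there. Off $\C$ we have $\tilde\kappa=0$. This proves (1) and (2). It also shows that $\ddot K=2\beta\kappa^0\one_{\C^c}$ almost everywhere, which gives (3).
\end{proof}

For a maximizer $\gamma$ of $J$, let $O(\gamma)$ be the interior of $\{s\in\C:\kappa^0(s,\gamma_s,p_s)>0\}$. Applying (3) on each component of $\{\kappa^0>0\}$, we see that $O(\gamma)$ and $\{\kappa>0\}$ differ by a null set.

\begin{lemma}\label{lem:stab}
Assume that $\m$ satisfies the hypothesis of Theorem \ref{thm:laplace}. Let $\m_n\to\m$, and let $\mathbf x^n$ converge to the values on the grid of some maximizer of $J$. Let $\gamma^n$ be a maximizer for $\m_n$ pinned at $\mathbf x^n$. Along a subsequence, there is a maximizer $\gamma$ of $J$ such that:
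\begin{enumerate}
\item $\gamma^n\to\gamma$, and $p^n\to p$ uniformly on the cells;
\item $\lambda^n_1\to\lambda_1$, and $\liminf\lambda^n_s\geq\lambda_s$ for $s>0$;
\item every compact subset of $O(\gamma)$ that avoids the grid is contained in $\C^n$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a small piecewise affine function to the given maximizer shows that $\liminf J^n(\gamma^n)\geq V$. Along a subsequence, $\gamma^n$ thus converges weakly to a maximizer $\gamma$. Hence $\nabla F(\gamma^n_1)\neq0$ for large $n$, and Lemma \ref{lem:EL} applies. The $p^n$ are bounded and equi-Lipschitz on the cells, which gives (1).

By the equation for the momentum, $\kappa^np^n\to\kappa p$ weakly. Since $|p^n|_a^2=2\beta$ almost everywhere on $\{\kappa^n\neq0\}$, we have $\kappa^n=(\kappa^np^n)\cdot ap^n/(2\beta)$, with the coefficients of $\m_n$. The same identity holds for $\gamma$, so $\kappa^n\to\kappa$ weakly. Now (2) follows from $\lambda^n_1=|\nabla F(\gamma^n_1)|/|p^n_1|$ and $\lambda^n_s\geq\lambda^n_1\exp(\int_s^1\kappa^n)$. The latter is an inequality because $\nu^n$ may have atoms on the grid.

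Finally, let $I\subset O(\gamma)$ be a compact interval inside a cell. On $I$, the values of $\kappa^0$ along $\gamma^n$ converge uniformly to $\kappa>0$. The weak convergence of $\kappa^n$ then implies $|I\setminus\C^n|\to0$. By Lemma \ref{lem:EL}(3), $\C^n\cap I$ is an interval. So it eventually contains any given compact subset of the interior of $I$.
\end{proof}

For $N=1$, this lemma and Fatou's lemma give
\begin{equation}\label{eq:lsc}
 \liminf_{n\to\infty}\Psi^n(\gamma^n)\geq\Psi(\gamma).
\end{equation}
In particular, the minimum $W$ is attained. The next lemma links the two optimization problems.

\begin{lemma}\label{lem:penalty}
Under the assumption of Theorem \ref{thm:main}, there is $\Lambda_0\geq1$ such that, for $\Lambda\geq\Lambda_0$, the maximizers of $\Lambda^{-1}F(\gamma_1)+\min_sK_s(\gamma)$ are exactly the optimal paths. For a nonzero linear $F$, $\Lambda_0$ depends only on $F$ and on the bounds on the medium.
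\end{lemma}

\begin{proof}
Such a maximizer satisfies $F(\gamma_1)+\Lambda\min K\geq v$, where $\min K\leq K_0=0$. These maximizers are therefore bounded in $\HH$, uniformly in $\Lambda\geq1$, and their weak limit points as $\Lambda\to\infty$ are optimal paths. So $\nabla F(\gamma_1)\neq0$ for large $\Lambda$, and this is automatic for linear $F$.

Apply Lemma \ref{lem:EL} to $F/\Lambda$ with $N=1$. Since $|p_1|_a^2\geq2\beta$ and $\kappa\leq C$, we get $\lambda_{0+}\leq C/\Lambda<1$ for large $\Lambda$. Thus $\nu(\{0\})>0$, so $0\in\C$ and $\min K=0$. The maximizer is then admissible in \eqref{eq:v}, and the claim follows.
\end{proof}

\section{Many-to-one and Feynman--Kac formulas}\label{sec:mto}

Let $X$ be the diffusion followed by a single particle. In integrals such as $\int\beta$, the coefficients are evaluated at $(t/T,X_t/T)$. The many-to-one formula states that the mean of a sum over the particles alive at time $t$ equals the expectation for the single path $X$, weighted by $\exp(\int_0^t\beta)$.

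Let $f(t,x)$ be the probability that a particle at $x$ at time $t$ has a descendant in a given set at a later time $t'$. More generally, a descendant at $x'$ may count with a given probability $f(t',x')$. Then $f$ solves the backward F-KPP equation on $[t,t')$. For every stopping time $\tau\in[t,t']$,
\begin{equation}\label{eq:FK}
 f(t,x)=\E_{t,x}\Big(e^{\int_t^\tau\beta(1-f)}f(\tau,X_\tau)\Big).
\end{equation}
The use of \eqref{eq:FK} with well-chosen stopping times goes back to Freidlin \cite{Fre}.

We also need the following standard first-order bound.

\begin{lemma}\label{lem:first}
Let $\m_T\to\m$, and run the process with horizon $T$ in the medium $\m_T$. For every closed set $\mathcal A$ of continuous paths,
\[
 \limsup_{T\to\infty}\frac1T\log\E\Big(\max_{u\in\mathcal N_T}e^{TF(\gamma^u_1)}\one_{\{\gamma^u\in\mathcal A\}}\Big)\leq\sup_{\mathcal A\cap\HH}J .
\]
\end{lemma}

\begin{proof}
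By the Freidlin--Wentzell theorem \cite[Section 5.6]{DZ}, the path $X_{T\cdot}/T$ satisfies a large deviation principle on each $[0,s]$, with speed $T$ and good rate function $I_s=\frac12\int_0^s|p|_a^2$. Coefficients that converge with common bounds give exponentially equivalent paths, so the same principle holds for $\m_T$.

Fix $\delta>0$ and $B>0$. Let $\gamma\in\mathcal A$ with $I_1(\gamma)\leq B$, and let $s$ minimize $K_s(\gamma)$. The probability that some $\gamma^u$ lies in a small ball around $\gamma$ is at most the mean number of particles that stay close to $\gamma$ up to time $Ts$. If the ball is small enough, this mean is at most $e^{T(K_s(\gamma)+\delta)}$ for large $T$. The ball then contributes at most $e^{T(J(\gamma)+2\delta)}$.

Finitely many such open balls cover $\mathcal A\cap\{I_1\leq B\}$. The rest of $\mathcal A$ is a closed set on which $I_1>B$. By the many-to-one formula and the Cauchy--Schwarz inequality, it contributes at most $e^{T(C-B/2)}$. We conclude by letting $B\to\infty$ and $\delta\to0$.
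\end{proof}

\section{The upper bound}\label{sec:upper}

We allow the medium to vary with $T$, as this is needed in Section \ref{sec:multi}.

\begin{proposition}\label{prop:upper}
Let $\m$ satisfy the hypothesis of Theorem \ref{thm:laplace}, and let $\m_T\to\m$ along a sequence $T\to\infty$. For the process with horizon $T$ in the medium $\m_T$,
\[
 \log\E\big(e^{M_T}\big)\leq V_TT-WT^{1/3}+o(T^{1/3}).
\]
\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$ and put $\eps=T^{-1/3}$. The integer $N$ will be chosen large, depending only on $\delta$, $F$ and the bounds satisfied by the media and the maximizers of $J$.

\emph{Step 1: pinning the lineage.}
The supremum of $J$ outside a uniform neighbourhood of its maximizers is less than $V$. By Lemma \ref{lem:first}, there is a sequence $\delta_T\to0$ such that the particles whose path is at distance at least $\delta_T$ from the maximizers contribute at most $e^{V_TT-\sqrt T}$ to $\E(e^{M_T})$. For the other particles, $|TF(\gamma^u_1)|\leq CT$.

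For $\mathbf x\in(T^{-1}\mathbb Z^d)^{N-1}$ and $m\in\R$, let $A(\mathbf x,m)$ be the event that some $u\in\mathcal N_T$ satisfies
\[
 TF(\gamma^u_1)\geq m\quad\text{and}\quad|\gamma^u_{j/N}-x_j|\leq\sqrt d/T\ \text{ for }1\leq j<N .
\]
Only polynomially many $\mathbf x$ lie within $\delta_T+\sqrt d/T$ of the values of a maximizer on the grid. It therefore suffices to prove, for any sequence $\mathbf x_T$ of such points, that
\begin{equation}\label{eq:goal}
 \sup_me^m\,\P(A(\mathbf x_T,m))\leq\exp\big(V_TT-(W-C\delta)T^{1/3}+o(T^{1/3})\big),
\end{equation}
with $C$ independent of $\delta$. We may pass to subsequences to do so.

Let $\gamma$ be a maximizer for $\m_T$ pinned at $\mathbf x_T$. Until the end of the proof, $H,\Gamma,K,p,\lambda,\kappa,\C$ refer to $\m_T$ and to this path. We set $k=\min K$ and $\beta_s=\beta(s,\gamma_s)$. We may assume that $\gamma$ converges to a maximizer $\gamma^*$ of $J$ as in Lemma \ref{lem:stab}. For large $T$, the quantities $|p|$, $\kappa$ and $1/\lambda_1$ are then bounded by a constant that \emph{does not depend on $N$}, because this is true of the maximizers of $J$.

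Choose a finite union $U$ of compact intervals in $O(\gamma^*)$, avoiding the grid, that carries all but $\delta$ of the integral $\Psi(\gamma^*)$. For large $T$ we have $U\subset\C$, and on $U$ the function $\kappa$ is Lipschitz and bounded away from $0$, uniformly in $T$. Set
\[
 g_s=\big((\alpha_1-\delta)\beta_s^{1/3}\kappa_s^{2/3}-\delta\big)\one_U(s).
\]
By Lemma \ref{lem:stab} and $\lambda\leq1$,
\begin{equation}\label{eq:g}
 \liminf_{T\to\infty}\int_0^1\lambda_sg_s\dd s\geq\Psi(\gamma^*)-C\delta\geq W-C\delta .
\end{equation}

\emph{Step 2: a Hamilton--Jacobi inequality.}
Define $\ell$ by
\[
 \lambda_s\ell_s=\frac mT-F(\gamma_1)+\eps^2\int_s^1\lambda_rg_r\dd r .
\]
On the cells, $\dot\ell=\kappa\ell-\eps^2g$. Fix $q_*>\|D^2F\|_\infty/\lambda_1$, independent of $N$ and $T$. On the cell $(j/N,(j+1)/N)$, let $q_s=q_*+j+1-Ns$. Thus $q\in[q_*,q_*+1]$ and $\dot q=-N$. With $y=x-\gamma_s$, put
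\[
 \Phi(s,x)=p_s\cdot y+\tfrac12q_s|y|^2-(K_s-k)-\ell_s .
\]
Since $H$ is quadratic in the momentum and has bounded second derivatives in $x$, we have for all $y\in\R^d$
\[
 H(s,\gamma_s+y,p_s+q_sy)\leq H+\partial_xH\cdot y+q_s\dot\gamma_s\cdot y+C|y|^2 .
\]
On the right side, $H$ and $\partial_xH$ are evaluated at $(s,\gamma_s,p_s)$. Using $\dot K=H-p\cdot\dot\gamma$ and $\dot p+\partial_xH=\kappa p$, we get
\[
 \partial_s\Phi+H(s,x,\nabla\Phi)\leq\kappa\,p\cdot y-\dot\ell-(N/2-C)|y|^2 .
\]
As $\kappa(K-k)=0$ and $q\geq0$, we have $\kappa(p\cdot y-\ell)\leq\kappa\Phi$. For large $N$ we conclude that
\begin{equation}\label{eq:HJ}
 \partial_s\Phi+H(s,x,\nabla\Phi)\leq\kappa\Phi+\eps^2g-\tfrac N3|y|^2 .
\end{equation}

\emph{Step 3: the Airy corrector.}
We now perturb $\Phi$ by a bounded function of a fast variable, as in Evans's perturbed test function method \cite{Eva}. For $z\geq0$, let $\chi_0(z)=\log(\Ai(z-\alpha_1+\delta/2)+c_\delta)$. The Airy term is positive, and $\Ai''(x)=x\Ai(x)$. Hence, for $c_\delta>0$ small enough,
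\begin{equation}\label{eq:airy}
 \chi_0''+\chi_0'^2\leq z-\alpha_1+\delta .
\end{equation}
The functions $\chi_0$, $\chi_0'$, $\chi_0''$ and $z\chi_0'$ are bounded. In the region $\{\Phi\leq0\}$, set
\[
 z=-\eps^{-2}\Phi,\qquad\chi=\chi_0\big((\kappa_s/\beta_s)^{1/3}z\big)\one_U(s),\qquad\psi=T\Phi+\chi .
\]
Regard $\psi$ as a function of the unscaled variables $(Ts,Tx)$, and let $\mathcal G=\partial_t+\frac12\tr(aD^2)+b\cdot\nabla+\beta$ act in these variables. With primes denoting derivatives in $z$, a direct computation gives, away from the grid and the endpoints of $U$,
\begin{equation}\label{eq:G}
 e^{-\psi}\mathcal Ge^\psi=(1-\eps\chi')\big(\partial_s\Phi+H(s,x,\nabla\Phi)\big)-\eps\chi'\,\Gamma(s,x,\nabla\Phi)+\tfrac{\eps^2}2(\chi''+\chi'^2)|\nabla\Phi|_a^2+O(1/T).
\end{equation}
The last term accounts for $D^2\Phi$ and for the time derivative of $\kappa_s/\beta_s$.

For $s\notin U$, \eqref{eq:HJ} shows that the right side of \eqref{eq:G} is at most $O(1/T)$. For $s\in U$ we have $\Gamma(s,\gamma_s,p_s)=0$, so
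\[
 |\Gamma(s,x,\nabla\Phi)|+\big||\nabla\Phi|_a^2-2\beta_s\big|\leq C(|y|+|y|^2).
\]
Moreover, \eqref{eq:airy} gives $\beta_s(\chi''+\chi'^2)\leq\kappa z-g-\delta$. Combining these facts with \eqref{eq:HJ}, we find for large $T$
\[
 e^{-\psi}\mathcal Ge^\psi\leq-\delta\eps^2-\tfrac N4|y|^2+C_\delta\,\eps(|y|+|y|^2)+O(1/T).
\]
The constant $C_\delta$ depends on neither $N$ nor $U$. We fix $N$ so large that $C_\delta\eps|y|\leq\delta\eps^2+\frac N8|y|^2$. Then, for large $T$ and uniformly in $m$,
\begin{equation}\label{eq:super}
 \mathcal Ge^\psi\leq O(1/T)\,e^\psi\quad\text{in }\{\Phi\leq0\}.
\end{equation}

\emph{Step 4: backward induction.}
Let $f(t,x)$ be the probability that a particle at $x$ at time $t$ has a descendant satisfying those conditions of $A(\mathbf x_T,m)$ that concern later times. The grid and the endpoints of $U$ cut $[0,1]$ into finitely many intervals. We show that at both ends of each interval, in the sense of one-sided limits,
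\begin{equation}\label{eq:ind}
 f(Ts,Tx)\leq C'e^{T\Phi(s,x)}\quad\text{for all }x .
\end{equation}
Here $C'\geq1$ may grow at each step, but it is independent of $T$ and $m$.

At $s=1$, we have $\one_{\{TF\geq m\}}\leq e^{(TF-m)/\lambda_1}\leq e^{T\Phi}$, by Lemma \ref{lem:EL}(2) and the choice of $q_*$.

Suppose next that \eqref{eq:ind} holds at the right end of one of the intervals. At the left end it is trivial where $\Phi\geq0$. Where $\Phi<0$, apply \eqref{eq:FK} up to the first time at which $\Phi=0$ or the interval ends. At that time $f\leq C'e^{T\Phi}$. By \eqref{eq:super}, It\^o's formula and the boundedness of $\chi$, we obtain \eqref{eq:ind} at the left end.

It remains to cross a grid time $s=j/N$. There $f$ is multiplied by the indicator of $\{|y|\leq\sqrt d/T\}$. On this set,
\[
 T\Phi(s\pm,x)=-T(K_s-k)-T\ell_{s\pm}+O(1).
\]
If $\nu(\{s\})=0$, then $\ell_{s-}=\ell_{s+}$ and there is nothing to prove. Otherwise $K_s=k$, and $\ell_{s-}=\theta\ell_{s+}$ with $\theta=\lambda_{s+}/\lambda_{s-}\in(0,1)$. We then use $f\leq1$ and $\min(1,e^{-T\ell_{s+}})\leq e^{-T\theta\ell_{s+}}$. This proves \eqref{eq:ind}.

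The same argument applies to a possible atom at $s=0$, where $\lambda_0=1$ and $K_0=0$. It gives
\[
 \P(A(\mathbf x_T,m))\leq C'e^{Tk-T\ell_0}=C'\exp\Big(T\big(F(\gamma_1)+k\big)-m-T^{1/3}\int_0^1\lambda_sg_s\dd s\Big).
\]
Since $F(\gamma_1)+k\leq V_T$, \eqref{eq:goal} follows from \eqref{eq:g}.
\end{proof}

\section{The lower bound}\label{sec:lower}

We follow one maximizer inside a tube of width $O(T^{1/3})$. We allow a small error in the medium, so that the result can later be applied to a delayed starting point.

\begin{proposition}\label{prop:lower}
Let $\gamma$ be a maximizer of $J$ for $\m$, with $\nabla F(\gamma_1)\neq0$, and let $k=\min K$. There is $C$ such that the following holds for all $\delta,\eta\in(0,1)$ and all large $T$. Run the process in any medium that satisfies the same bounds as $\m$ and differs from $\m$ by at most $\eta T^{-2/3}$ within distance $1$ of $\gamma$. Then, with probability at least $\exp(kT-3\delta T^{1/3})$, some $u\in\mathcal N_T$ satisfies
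\[
 |\gamma^u_1-\gamma_1|\leq1\quad\text{and}\quad TF(\gamma^u_1)\geq TF(\gamma_1)-\big(\Psi(\gamma)+C\delta+C\eta\big)T^{1/3}.
\]
\end{proposition}

\begin{proof}
Let $\eps=T^{-1/3}$. In this proof, $|p_s|_a$ and $\beta_s$ are evaluated along $\gamma$ in the medium $\m$. For $\bar\kappa\geq0$, write
\[
 E(s,\bar\kappa)=\alpha_1\big(\tfrac12|p_s|_a^2\big)^{1/3}\bar\kappa^{2/3},
\]
so that $\Psi(\gamma)=\int\lambda_sE(s,\kappa_s)\dd s$.

\emph{Step 1: the tube.}
Let $g_s=E(s,\kappa_s)+C_1(\delta+\eta)$, where $C_1$ is a large constant depending only on $\m$ and $\gamma$. Define $l$ by
\[
 \lambda_sl_s=2\delta\lambda_{0+}-\int_0^s\lambda_rg_r\dd r\quad(s>0),\qquad l_0=2\delta .
\]
It is Lipschitz, and $\dot l=\kappa l-g$.

By Lemma \ref{lem:EL}(2), the compact set $Z=\{s:|p_s|_a^2\leq\beta_s\}$ meets $\C$ at most at $0$. Also $\dot K>0$ on $Z$. Hence $K_s-k\geq cs$ on $Z$. We can thus choose $A$ so large that
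\[
 \tilde l_s:=l_s+A(K_s-k)\geq2\delta\quad\text{for }s\in Z .
\]
Note that $\tilde l=l$ on $\C$. The curve $\xi^*_s=-(2\delta-\tilde l_s)_+\,p_s/|p_s|^2$, taken to be $0$ on $Z$, is continuous. It satisfies $\xi^*_0=0$ and $p_s\cdot\xi^*_s=\min(0,\tilde l_s-2\delta)$. Let $B_s$ be the open ball with centre $\xi^*_s$ and radius $\delta/\sup|p|$. On its closure, $p_s\cdot\xi\leq\tilde l_s-\delta$.

\emph{Step 2: a Brownian estimate.}
Let $\Pi$ be the compact set of pairs $(s,\bar\kappa)\in[0,1]\times[0,\|\kappa\|_\infty]$ such that $\bar\kappa=0$ or $|p_s|_a^2\geq\beta_s$. For $(s,\bar\kappa)\in\Pi$, let $\xi$ be a Brownian motion with covariance $a(s,\gamma_s)$, and let $\zeta=\tilde l_s-\delta/2-p_s\cdot\xi$. Set
\[
 G_\Delta(s,\bar\kappa)=\inf_{\xi_0\in\overline{B_s}}\E_{\xi_0}\Big(e^{-\bar\kappa\int_0^\Delta\zeta};\ \zeta>0\text{ on }[0,\Delta],\ \xi_\Delta\in B_s\Big).
\]
The process $\zeta$ is a one-dimensional Brownian motion with variance $|p_s|_a^2$, started from a value at least $\delta/2$. For $\bar\kappa>0$, the operator $-\frac12|p_s|_a^2\partial_\zeta^2+\bar\kappa\zeta$ on $(0,\infty)$, with Dirichlet condition, has discrete spectrum. Its ground state is a positive Airy function, with eigenvalue $E(s,\bar\kappa)$. The component of $\xi$ independent of $\zeta$ returns to a given ball at a cost polynomial in $\Delta$. For $\bar\kappa=0$, the whole cost is polynomial. In all cases,
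\[
 \liminf_{\Delta\to\infty}\Delta^{-1}\log G_\Delta(s,\bar\kappa)\geq-E(s,\bar\kappa).
\]
Now $G_\Delta$ is supermultiplicative in $\Delta$ and lower semicontinuous on $\Pi$. Cover $\Pi$ by finitely many open sets, on each of which some integer $\Delta$ satisfies
\begin{equation}\label{eq:BM}
 G_\Delta(s,\bar\kappa)>e^{-\Delta(E(s,\bar\kappa)+\delta)} .
\end{equation}
A common multiple $\Delta$ of these integers satisfies \eqref{eq:BM} on all of $\Pi$. By monotone convergence and compactness, there is $R>\sup_s\sup_{\xi\in B_s}|\xi|$ such that \eqref{eq:BM} still holds when we also require $|\xi|<R$ on $[0,\Delta]$.

\emph{Step 3: one block of time.}
To a point $(t,x)$ we now associate $s=t/T$ and $\xi=\eps(x-T\gamma_s)$. Define
\[
 \Phi=\eps^2(p_s\cdot\xi-l_s)-(K_s-k),\qquad\Omega=\{|\xi|<R,\ p_s\cdot\xi<\tilde l_s-\delta/2\}.
\]
For large $T$, we have $T\Phi\leq-\delta T^{1/3}/2$ in $\Omega$. Let $f(t,x)$ be the probability that a particle at $(t,x)$ has a descendant at time $T$ with $\xi\in\overline{B_1}$. Cut $[0,T]$ at times $t_j=Ts_j$ into equal blocks of length $(\Delta+o(1))T^{2/3}$. We prove by backward induction that
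\begin{equation}\label{eq:low}
 f(t_j,x)\geq e^{T\Phi(t_j,x)-r_j}\quad\text{whenever }\xi\in\overline{B_{s_j}},
\end{equation}
for numbers $r_j\geq0$ with $r_0=o(T^{1/3})$. At the final time this holds with $r_j=0$.

Assume \eqref{eq:low} at $t_{j+1}$. Let $S$ be the event that the diffusion stays in $\Omega$ until $t_{j+1}$ and ends with $\xi\in B_{s_{j+1}}$. For $t\in[t_j,t_{j+1}]$, set
\[
 \bar f(t,x)=\E_{t,x}\Big(e^{\int_t^{t_{j+1}}\beta}\,e^{T\Phi(t_{j+1},X_{t_{j+1}})-r_{j+1}};\ S\Big).
\]
Let $\Q$ be the law under which the drift $b$ is replaced by $b+ap_s$. Since $\Phi$ is affine in $x$, Girsanov's theorem gives
\[
 \bar f(t,x)=e^{T\Phi(t,x)-r_{j+1}}\,\E^{\Q}_{t,x}\Big(e^{\int_t^{t_{j+1}}\mathcal V};\ S\Big),
\]
where $\mathcal V=T\partial_t\Phi+H(s,x/T,p_s)$ is computed with the Hamiltonian of the perturbed medium. The computation leading to \eqref{eq:HJ}, with $q=0$, shows that in $\Omega$
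\begin{equation}\label{eq:pot}
 \mathcal V=\eps^2\big(\kappa_s(p_s\cdot\xi-\tilde l_s)+g_s+O(\eta)\big)+O(R^2\eps^4).
\end{equation}
The constant in $O(\eta)$ depends only on $\m$ and $\gamma$. In particular, $\int|\mathcal V|$ is bounded over a block, uniformly in $T$. Hence $\bar f\leq1/T$ for large $T$.

Apply \eqref{eq:FK} up to the first time at which $f\geq1/T$, or the path leaves $\Omega$, or the block ends. At that time $f\geq\bar f$, and before it $f\leq1/T$. Therefore
\[
 f(t_j,x)\geq e^{-o(1)}\bar f(t_j,x).
\]

Under $\Q$ and on the time scale $T^{2/3}$, the process $\xi$ has drift $O(\eps)$ and covariance $a(s_j,\gamma_{s_j})+o(1)$ as long as $|\xi|<R$. Let $\bar\kappa_j$ be the mean of $\kappa$ on $[s_j,s_{j+1}]$. For large $T$, $(s_j,\bar\kappa_j)\in\Pi$. Along any subsequence on which these parameters and the starting point converge, $\xi$ converges in law to the Brownian motion of Step 2, up to its exit from the ball of radius $R$.

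The inequality \eqref{eq:BM} is strict, and its constraints are open. So the portmanteau theorem shows that for large $T$, uniformly in $j$ and in the starting point $\xi\in\overline{B_{s_j}}$,
\[
 \E^\Q\Big(\exp\Big(\eps^2\int_{t_j}^{t_{j+1}}\bar\kappa_j(p_s\cdot\xi-\tilde l_s)\dd t\Big);\ S\Big)\geq\exp\big(-\Delta(E(s_j,\bar\kappa_j)+\delta+\bar\kappa_j\delta/2)\big).
\]
We compare this with \eqref{eq:pot}. If $C_1$ is large enough, the term $g$ compensates both the right side above and the term $O(\eta)$. Thus \eqref{eq:low} holds at $t_j$ with
\[
 r_j=r_{j+1}+C'\,T^{1/3}\int_{s_j}^{s_{j+1}}\big(|\kappa_s-\bar\kappa_j|+|\kappa_s-\bar\kappa_j|^{2/3}\big)\dd s+o(1),
\]
where $C'$ does not depend on $T$. There are $O(T^{1/3})$ blocks, and the block averages of $\kappa$ converge to $\kappa$ in $L^1$. Hence $r_0=o(T^{1/3})$.

\emph{Step 4: conclusion.}
At the origin, \eqref{eq:low} gives $f(0,0)\geq\exp(kT-2\delta T^{1/3}-r_0)$. A particle that ends with $\xi\in\overline{B_1}$ satisfies
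\[
 TF(\gamma^u_1)=TF(\gamma_1)+T^{1/3}\lambda_1p_1\cdot\xi+O(\eps),\qquad p_1\cdot\xi\geq\min(0,l_1-2\delta)-\delta .
\]
Finally, $\lambda_1l_1\geq-\int\lambda g\geq-\Psi(\gamma)-C_1(\delta+\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
The upper bound is Proposition \ref{prop:upper}. For the lower bound, apply Proposition \ref{prop:lower} to a maximizer with $\Psi(\gamma)=W$, use $F(\gamma_1)+k=V$, and let $\delta,\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Lambda$ as in Lemma \ref{lem:penalty}. Replacing $F$ by $F/\Lambda$ turns $V$ into $v/\Lambda$ and $\Psi$ into $\Psi/\Lambda$. So $w$ is attained, and
\[
 \log\E\big(e^{M_T/\Lambda}\big)=\big(vT-wT^{1/3}\big)/\Lambda+o(T^{1/3}).
\]
Markov's inequality gives the upper bound on $M_T$.

For the lower bound, fix a small $\eta>0$ and let $t_0=\eta T^{1/3}$. With high probability, at least $e^{c_0t_0/2}$ particles are alive at time $t_0$, and all of them are within distance $Ct_0$ of the origin. The descendants of a particle at $x_0$ form, after translation, a process with horizon $T'=T-t_0$ in the medium
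\[
 (s,x)\mapsto\m\big((t_0+T's)/T,\ (x_0+T'x)/T\big).
\]
On bounded sets, this medium differs from $\m$ by $O(\eta T^{-2/3})$.

Apply Proposition \ref{prop:lower} to $F/\Lambda$ and an optimal path with $\Psi(\gamma)=w$, taking $\delta=c_0\eta/10$. Here $k=0$. Each particle alive at time $t_0$ has, independently and with probability at least $e^{-3c_0t_0/10}$, a descendant $u$ such that
\[
 TF(\gamma^u_1)\geq vT-(w+C\eta)T^{1/3}.
\]
With high probability one of them succeeds. We conclude by letting $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:multi}}\label{sec:multi}

Consider the descendants of one particle of type $(n,0)$, and let $R^{(n)}_t$ be their rightmost position after a time $t$. In the coordinates (position, $y$), they form the branching diffusion with horizon $t$ in the medium $\m_r$, where $r=n/t$ and
\[
 a=\begin{pmatrix}\sigma(y/r)^2&0\\0&1\end{pmatrix},\qquad b=(0,L),\qquad\beta=1 .
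\]
We take $F(x,y)=x$, and write $v(r)$ and $w(r)$ for the constants of Theorem \ref{thm:main}. Set $v_*=\sup_{r>0}v(r)$. The path with momentum $(\sqrt2/\sigma,0)$ has $K\equiv0$, and shows that $v(L/2)\geq\sqrt2\int_0^1\sigma(2s)\dd s>\sqrt2$.

We first rule out very small and very large values of $r$.

\begin{lemma}\label{lem:range}
There exist $0<r_0<r_1$ and $v'<v(L/2)$ such that, for $\Lambda\geq1$, large $t$ and $n/t\notin[r_0,r_1]$,
\[
 \E\big(e^{R^{(n)}_t/\Lambda}\big)\leq Ce^{v't/\Lambda}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be a Brownian motion with drift $L$. Let $\tau$ be the time it spends in $[n,2n]$ before $t$, and put $\bar\sigma=\max\sigma$. By the many-to-one formula,
\[
 \E\big(e^{\sqrt2R^{(n)}_t}\big)\leq e^t\,\E\big(e^{\int_0^t\sigma(Y_s/n)^2\dd s}\big)\leq e^{2t}\,\E\big(e^{\bar\sigma^2\tau}\big).
\]
Since $e^{-LY}$ is a supermartingale,
\[
 \P(\tau>s)\leq\P\big(\inf_{s'\geq s}Y_{s'}\leq2n\big)\leq e^{2Ln-L^2s/2}.
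\]
As $L^2/2>\bar\sigma^2$, this gives $\E(e^{\bar\sigma^2\tau})\leq Ce^{2Ln}$. If instead $n\geq r_1t$ with $r_1$ large, then
\[
 \E(e^{\bar\sigma^2\tau})\leq1+e^{\bar\sigma^2t}\,\P\big(\sup_{s\leq t}Y_s\geq n\big)\leq2 .
\]
Choose $r_0$ such that $v':=\sqrt2(1+Lr_0)<v(L/2)$, and apply Jensen's inequality.
\end{proof}

By this lemma and Theorem \ref{thm:main}, $v(r)\leq v'$ for $r\notin[r_0,r_1]$. Fix $\Lambda$ such that Lemma \ref{lem:penalty} holds for all $r\in[r_0,r_1]$. On this interval, $v(r)/\Lambda$ is the maximum of $J$ for $F/\Lambda$, so $v$ is continuous. Hence $\{r:v(r)=v_*\}$ is nonempty and compact. By \eqref{eq:lsc}, the function $w$ attains its minimum on this set. We call this minimum $w_*$.

\begin{lemma}
We have $w_*>0$.
\end{lemma}

\begin{proof}
Suppose that $v(r)=v_*$ and that some optimal path $\gamma=(x,y)$ for $\m_r$ has $\Psi(\gamma)=0$. Then $\kappa=0$ almost everywhere. Write $\sigma_s=\sigma(y_s/r)$. By Lemma \ref{lem:EL}, the momentum has the form $p=(\theta,\pi_s)$ with a constant $\theta>0$. Moreover $\pi_1=0$, $K_1=0$ and $\theta^2\sigma_1^2\geq2$. Since $v_*=x_1=\theta\int\sigma_s^2$, the identity $K_1=0$ reads
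\begin{equation}\label{eq:cost}
 \theta v_*=2-\int_0^1\pi_s^2\dd s .
\end{equation}
Extend $\gamma$ to $[0,1+h]$ with momentum $(\sqrt2/\sigma,0)$, which keeps $K$ equal to $0$. Dividing time and space by $1+h$ gives a path that is admissible for $\m_{r/(1+h)}$. Therefore
\[
 v_*+\sqrt2\sigma_1h+o(h)\leq(1+h)v_* ,
\]
so that $v_*\geq\sqrt2\sigma_1$. Hence $\theta v_*\geq\sqrt2\,\theta\sigma_1\geq2$, and \eqref{eq:cost} forces $\pi\equiv0$.

Now $y_s=Ls$, and the equation $\dot\pi=-\partial_yH$ shows that $\sigma'(Ls/r)=0$ for all $s\in[0,1]$. So $\sigma_s\equiv\sigma(0)=1$. Then $v_*=\theta$ and $\theta v_*=2$, which contradicts $v_*>\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
We claim that
\begin{equation}\label{eq:unif}
 \sup_{n\in\N}\E\big(e^{R^{(n)}_t/\Lambda}\big)\leq\exp\big((v_*t-w_*t^{1/3})/\Lambda+o(t^{1/3})\big).
\end{equation}
By Lemma \ref{lem:range}, it is enough to consider sequences along which $n/t\to r\in[r_0,r_1]$. Proposition \ref{prop:upper} bounds the logarithm of the expectation by
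\[
 \big(v(n/t)\,t-w(r)t^{1/3}\big)/\Lambda+o(t^{1/3}).
\]
If $v(r)=v_*$, we use $v(n/t)\leq v_*$ and $w(r)\geq w_*$. Otherwise $v(n/t)\to v(r)<v_*$. This proves \eqref{eq:unif}.

Assume now that $2\mu<v_*/\Lambda$. The sum of $e^{X_u(\tau)/\Lambda}$ over the particles of type $0$ alive at time $\tau$ has mean at most $e^{2\mu\tau}$. Each of these particles produces particles of the other types at total rate $1$. Hence
\[
 \E\big(e^{R_t/\Lambda}\big)\leq e^{2\mu t}+\int_0^te^{2\mu\tau}\sup_n\E\big(e^{R^{(n)}_{t-\tau}/\Lambda}\big)\dd\tau\leq\exp\big((v_*t-w_*t^{1/3})/\Lambda+o(t^{1/3})\big).
\]
Markov's inequality gives the upper bound on $R_t$.

For the lower bound, choose $r$ with $v(r)=v_*$ and $w(r)=w_*$. Let $n=\lfloor r(t-t^{1/4})\rfloor$ and $T=n/r$. At time $t^{1/4}/2$, the number of particles of type $0$ is exponentially large in $t^{1/4}$. So, with high probability, a particle of type $(n,0)$ is born before time $t^{1/4}$, at a distance $O(t^{1/4})$ from the origin.

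Apply Theorem \ref{thm:main} to the first such particle, in the fixed medium $\m_r$. After a further time $T$, it has a descendant at position $v_*t-w_*t^{1/3}+o(t^{1/3})$, with an error that is small in probability. The remaining time is $O(t^{1/4})$, and following any one line of descent during that time changes the position by $o(t^{1/3})$.
\end{proof}

\end{document}
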